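\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}

\title{An Inductive Proof of the Lower Bound for\\ Subsampled Walsh Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of B\l asiok, Lopatto, Luh, Marcinek and Rao: if the rows of the $N\times N$ Walsh matrix are kept independently with equal probability, and at most $cK\log K\log(N/K)$ are kept on average, then with high probability the resulting matrix annihilates a nonzero $K$-sparse vector. One induction on the number of samples replaces the second moment computation, and no pairs of subspaces are counted. The proof covers every power of two $K$ with $4\le K\le N/\log^2N$, which includes the whole original range.
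\end{abstract}

\section{Introduction}

The \emph{restricted isometry property} (RIP) comes from the work of Cand\`es and Tao on compressed sensing \cite{CT}. A matrix $A$ has this property, with order $K$ and constant $0<\delta<1$, when
\[
(1-\delta)\|x\|_2^2\le\|Ax\|_2^2\le(1+\delta)\|x\|_2^2
\]
for every $x$ that is $K$-sparse, meaning that at most $K$ of its entries are nonzero. If this holds at order $2K$ with small $\delta$, then every $K$-sparse $x$ can be found from $Ax$ by $\ell_1$ minimization. Each row of $A$ costs one measurement, so one wants as few rows as possible.

Random rows of a Fourier matrix are an attractive choice, because they allow fast multiplication. Cand\`es and Tao showed that $O(K\log^6N)$ of the $N$ rows are enough. The logarithmic factors were reduced by Rudelson and Vershynin \cite{RV}, Cheraghchi, Guruswami and Velingker \cite{CGV}, Bourgain \cite{Bou}, and Haviv and Regev \cite{HR}. A recent preprint of Burstein, Iosevich and Krause \cite{BIK} reaches $O(K\log(2K)\log(2eN/K))$.

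In the other direction, B\l asiok, Lopatto, Luh, Marcinek and Rao \cite{BLLMR} proved that the Walsh matrix needs $\Omega(K\log K\log(N/K))$ random rows whenever $\min(K,N/K)\ge\log^{12}N$. They observed that a $K$-sparse vector lies in the kernel as soon as the sampled indices miss a subspace of $\Z_2^n$ of density $1/K$, and we start from the same observation. Their main work is to bound the variance of the number of missed subspaces. This takes upper and lower estimates for the sizes of Grassmannians, a count of pairs of subspaces by the dimension of their intersection, and separate treatments of large and small intersections. A preprint of Rao \cite{Rao}, whose main theorem assumes $K\le N^{1/3}$, also works with pairs: it applies inclusion--exclusion to a packing of subspaces with small pairwise intersections. Later, in the language of random matroids, Gao, Mausberg and Nelson \cite{GMN} found the asymptotic number of random points needed to meet every subspace of a given codimension. Their range contains ours, so the contribution of this note is the proof and not the wider range.

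We reveal the samples one at a time and keep a family of subspaces that avoid them. A sample destroys the whole family only if it lands in the \emph{core}, the set of points common to all members. We define a potential that bounds the size of the core, and before each sample we pass to a subfamily of least potential. After this step, no point outside the core lies in more than half of the members. It follows that a sample outside the core multiplies the potential by at most $1+4/(K\log K)$ on average. The potential starts at $1$, and it remains harmless until it reaches a fixed power of $N/K$. That takes on the order of $K\log K\log(N/K)$ samples.

Passing to a subfamily in which no point outside the core is popular is a familiar step from the study of spread set systems; see Alweiss, Lovett, Wu and Zhang \cite{ALWZ} and Kupavskii and Zakharov \cite{KZ}. We borrow that idea, but use no theorem from any of the papers cited.

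\section{Preliminaries}

We write $\log$ for the logarithm to base $2$ and $\ln$ for the natural logarithm. Let $N=2^n$ and $K=2^k$. The Walsh matrix $H$ has rows and columns indexed by $\Z_2^n$, and entries
\[
H_{z,a}=N^{-1/2}(-1)^{\langle z,a\rangle}.
\]
Let $\cG$ be the family of all linear subspaces of $\Z_2^n$ of codimension $k$. Each of them has $N/K$ points. We need two standard facts about $\cG$.

\begin{lem}\label{lem:fourier}
For each $W\in\cG$ there is a nonzero $K$-sparse $x\in\R^N$ such that $Hx$ vanishes outside $W$.
\end{lem}

\begin{proof}
Write $W=\{z:\langle z,a_1\rangle=\dots=\langle z,a_k\rangle=0\}$ with $a_1,\dots,a_k$ linearly independent, and let $x$ be the indicator vector of their span. Then
$(Hx)_z=N^{-1/2}\prod_{i=1}^k\bigl(1+(-1)^{\langle z,a_i\rangle}\bigr)$, which is zero for $z\notin W$.
\end{proof}

\begin{lem}\label{lem:contain}
A uniformly random $W\in\cG$ contains a given subspace $C$ with probability at most $|C|^{-k}$.
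\end{lem}

\begin{proof}
Fix a basis of $C$, and condition on $W$ containing its first $i$ vectors. By symmetry, all points outside their span are equally likely to lie in $W$. The next basis vector therefore lies in $W$ with probability $(N/K-2^i)/(N-2^i)\le1/K$. Multiplying these bounds gives $K^{-\dim C}=|C|^{-k}$.
\end{proof}

\section{Main Result}

Let $Q\subseteq\Z_2^n$ contain each point independently with probability $p$, and let $H_Q$ consist of the rows of $H$ with indices in $Q$. The next statement contains \cite[Theorem 3.1]{BLLMR}, which assumes $\min(k,n-k)\ge12\log n$ and gives probability $1-o(1)$.

\begin{thm}\label{thm:kernel}
Suppose that $2\le k\le n-2\log n$ and
\[
p\le\frac1{50}\cdot\frac KN\log K\log(N/K).
\]
Then, with probability at least $1-n^{-1/2}$, the kernel of $H_Q$ contains a nonzero $K$-sparse vector.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:fourier}, it is enough to show that $Q$ meets every member of $\cG$ with probability at most $n^{-1/2}$.

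For a nonempty family $\cF\subseteq\cG$, define its core and its potential by
\[
C(\cF)=\bigcap_{W\in\cF}W,
\qquad
\Phi(\cF)=\frac1{|C(\cF)|}\left(\frac{|\cG|}{|\cF|}\right)^{2/k}.
\]
Clearly $\Phi(\cG)\le1$. Lemma~\ref{lem:contain} gives $|\cG|/|\cF|\ge|C(\cF)|^k$, so
\begin{equation}\label{eq:core}
|C(\cF)|\le\Phi(\cF).
\end{equation}
Draw $m$ independent uniform points of $\Z_2^n$, and let $u_m(\cF)$ be the probability that every member of $\cF$ contains at least one of them. Put
\[
\eta=\frac4{kK},\qquad b_m=\frac{(1+\eta)^m-1}{\eta N}.
\]

\begin{claim}\label{claim:main}
For every $m\ge0$ and every nonempty $\cF\subseteq\cG$, we have $u_m(\cF)\le b_m\Phi(\cF)$.
\end{claim}

\begin{proof}
We induct on $m$. Both sides vanish for $m=0$, so let $m\ge1$. Removing members from $\cF$ cannot decrease $u_m(\cF)$. We may therefore replace $\cF$ by a nonempty subfamily of least potential. Having done so, write $C=C(\cF)$, and let $f(z)$ be the fraction of members of $\cF$ that contain $z$. Since each member has $N/K$ points, the average of $f$ over $\Z_2^n$ is $1/K$.

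Fix $z\notin C$. The members containing $z$, if there are any, have a core that properly contains $C$. This core is a subspace, so it has at least $2|C|$ points, and these members form a family of potential at most $\frac12f(z)^{-2/k}\Phi(\cF)$. By minimality, $f(z)\le2^{-k/2}\le1/2$.

The members avoiding $z$ thus form a nonempty family $\cF_z$. Its core contains $C$, so
\begin{equation}\label{eq:step}
\frac{\Phi(\cF_z)}{\Phi(\cF)}\le\bigl(1-f(z)\bigr)^{-2/k}\le\bigl(1+2f(z)\bigr)^{2/k}\le1+\frac{4f(z)}k,
\end{equation}
where the last two steps use $f(z)\le1/2$ and $2/k\le1$.

Now condition on the first point drawn. By \eqref{eq:core}, the induction hypothesis, and \eqref{eq:step},
\[
u_m(\cF)=\frac{|C|}N+\frac1N\sum_{z\notin C}u_{m-1}(\cF_z)
\le\left(\frac1N+(1+\eta)\,b_{m-1}\right)\Phi(\cF)=b_m\Phi(\cF).\qedhere
\]
\end{proof}

To apply the claim, draw $M$ independent uniform points, where $M$ is Poisson with mean $\nu=-N\ln(1-p)$. The multiplicities of the $N$ points of $\Z_2^n$ are then independent Poisson variables of mean $\nu/N$, each nonzero with probability $p$. So the set of points drawn has the same law as $Q$. Since $\E(1+\eta)^M=e^{\eta\nu}$, the probability that $Q$ meets every member of $\cG$ is
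\[
\E\,u_M(\cG)\le\E\,b_M\le\frac{e^{\eta\nu}}{\eta N}.
\]
Write $d=n-k\ge2\log n$. Then $p\le kd\,2^{-d}/50\le1/2$, so $\nu\le2pN$ and $e^{\eta\nu}\le e^{8d/50}\le2^{d/4}$. Also $1/(\eta N)\le n2^{-d}$. The probability above is therefore at most $n2^{-3d/4}\le n^{-1/2}$.
\end{proof}

As in \cite{BLLMR}, the lower bound for sparse recovery follows at once.

\begin{thm}
Let $K$ be a power of two with $4\le K\le N/\log^2N$, and suppose that the expected number of rows of $H_Q$ is at most $\frac1{50}K\log K\log(N/K)$. Then, with probability at least $1-(\log N)^{-1/2}$, no procedure recovers every $K$-sparse vector $x$ from $H_Qx$, and no scalar multiple of $H_Q$ has the RIP of order $K$ with any constant $\delta<1$.
\end{thm}

\begin{proof}
With the stated probability, Theorem~\ref{thm:kernel} gives a $K$-sparse $x\ne0$ with $H_Qx=0$. The $K$-sparse vectors $x$ and $0$ then have the same measurements, and $x$ violates the lower inequality in the definition of the RIP.
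\end{proof}

\end{document}
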